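# Classification of Ancient Geodesic Curvature Flows on Flat Surfaces with Boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the ancient solutions of the geodesic curvature flow of Osgood–Phillips–Sarnak and Brendle, which deforms a flat metric on a surface with boundary within its conformal class. On a compact surface, with no assumption on curvature, diameter or symmetry, every ancient solution is static, the shrinking round disk, or a single new solution emerging from an infinite strip. On the half-plane, the only nonstatic complete convex ancient solution is a new steady soliton. These three solutions are the nonlocal counterparts of the sphere, the King–Rosenau solution and the cigar.

## 1. Introduction

Blowing up a geometric flow at a singularity produces a solution that exists for all sufficiently negative times. Complete lists of such ancient solutions are known for two basic low-dimensional flows. For the Ricci flow on $S^2$, Daskalopoulos, Hamilton and Šešum [DHS12] proved that only the shrinking sphere and the King–Rosenau solution occur. The only complete noncompact example with bounded positive curvature is the cigar [DS06, Chu07]. For curve shortening flow, the convex examples are the line, the circle, the Angenent oval and the Grim Reaper [DHS10, Wan11, BLT20].

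A compact surface with boundary has two uniformizations: constant curvature with geodesic boundary, and zero curvature with boundary of constant geodesic curvature. Osgood, Phillips and Sarnak [OPS88] and Brendle [Bre02] studied a flow for each. The first is the Ricci flow with geodesic boundary, whose ancient solutions are described by doubling and [DHS12]. The second is nonlocal. It has been applied to prescribed curvature problems ([Zha15, Geh20]; see also [Str24]). To our knowledge its ancient solutions have not been classified, and only the static and round ones were known.

This paper treats the second flow. A solution is a smooth family of mutually conformal metrics on a connected surface $M$ with nonempty boundary such that
$$
\begin{cases}K_{g(t)}=0&\text{in }M\times(-\infty,T),\\ \partial_tg=-2k\,g&\text{at points of }\partial M\times(-\infty,T),\end{cases}\tag{1.1}
$$
where $K$ is the Gauss curvature and $k$ the geodesic curvature. In half-plane coordinates, the boundary length element $\rho\,d\sigma$ solves
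$$\partial_t\rho+(-\Delta)^{1/2}\log\rho=0\quad\text{on }\mathbb R.\tag{1.2}$$
This equation is a borderline case for the existence of integrable solutions in singular fractional diffusion [BSV16, Váz16].

### 1.1. Main results

Let $\Sigma=\{\xi=x+iy:|y|<\pi/2\}$. In Section 3 we construct a steady soliton on $\Sigma$ with boundary length element $\Phi(x+\frac\pi2t)\,dx$, where $\Phi$ decreases from $1$ to $0$. We call it the *cigar*. The following statements hold modulo time translation, the scaling $g(t)\mapsto\lambda^2g(t/\lambda)$, time-independent diffeomorphisms and restriction of the time interval.

**Theorem 1.1.** *The ancient solutions of (1.1) on compact surfaces are exactly:*

1. *the static flat annuli and Möbius bands with geodesic boundary;*
2. *the shrinking round disk $t^2|dz|^2$, $t<0$;*
3. *one further solution on the disk, the* stadium. *In suitable coordinates it equals $e^{2u}|d\xi|^2$ on $\Sigma$, with $u$ even in $x$ and in $y$. As $t\to-\infty$, $u$ increases to $0$ and*
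$$\int_{\partial\Sigma}\big|e^{u}-\Phi\big(|x|-\tfrac\pi2|t|\big)\big|\,dx\to0.\tag{1.3}$$

**Theorem 1.2.** *An ancient solution of (1.1) in the standard conformal class of the closed half-plane that is complete and has $k\ge0$ is the static Euclidean half-plane or the cigar.*

The Cayley transform turns Theorem 1.1 into a statement about (1.2).

**Corollary 1.3.** *Let $\rho$ be an ancient solution of (1.2) such that $(1+\sigma^2)\rho$ extends smoothly and positively to $\sigma=\infty$. Then, up to time translation, scaling and a Möbius map, $\rho$ is $2|t|/(1+\sigma^2)$ or the length element of the stadium.*

Theorem 1.1 follows from Lemma 2.1 and Propositions 5.1, 6.1, 6.2, 7.3 and 7.4.

The dichotomy between round and strip-like solutions parallels Wang's for curve shortening flow [Wan11]. The backward limit is identified through concentration of curvature, as in [DHS12]. The construction from old solutions follows the scheme used for free boundary curves in [BL23] and for the Ricci flow on the disk in [BCD26]. Three difficulties are specific to (1.1).

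First, we have no differential Harnack inequality, and hence no curvature bound as $t\to-\infty$. We work instead with a concave average of the conformal factor, whose slope measures the flux of boundary length.

Second, we must exclude solutions whose width tends to infinity sublinearly. We show that the relative change in the width of a long neck is bounded by a negative power of its aspect ratio, however long the flow has run.

Third, we have no formula for the stadium, so no identity singles it out. We locate its tips to bounded distance and then use a strict form of $L^1$ contraction.

### 1.2. Outline of the paper

Section 2 collects the basic formulas. Section 3 contains the comparison principle and the cigar, and Section 4 the estimates for necks. We construct the stadium in Section 5, identify backward limits in Section 6, and prove uniqueness in Section 7. Section 8 proves Theorem 1.2. Derivative estimates are in Appendix A.

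## 2. Preliminaries

In this section we reduce (1.1) to an equation on the circle. Constants $c,C>0$ are universal unless a dependence is indicated.

### 2.1. Convex disks

**Lemma 2.1 (Convexity).** *An ancient solution on a compact surface is either a static annulus or Möbius band with $k\equiv0$, or a solution on the disk with $k>0$.*

*Proof.* Write $g=e^{2w}g_*$, with $g_*$ a fixed time slice. Then $w$ is harmonic, $k=e^{-w}(k_*+\partial_{\nu_*}w)$, and $-w_t$ is the harmonic extension $\hat k$ of $k$. Hence $k_t=k^2-\partial_\nu\hat k$, and so $(\min k)'\ge(\min k)^2$. On an ancient solution this forces $k\ge0$.

If $k(p,t)=0$, then $k_t(p,t)=0$, and Hopf's lemma gives $k(\cdot,t)\equiv0$. The claim now follows from $\int k\,ds=2\pi\chi(M)$. ∎

On the unit disk $\mathbb D$ write $g=e^{2w}|dz|^2$ and $\rho=e^w|_{\partial\mathbb D}$. The flow becomes
$$\rho_t=-k\rho=-1-\Lambda w,\qquad \Lambda f(\zeta)=\mathrm{p.v.}\!\int_{\partial\mathbb D}\frac{f(\zeta)-f(\zeta')}{\pi|\zeta-\zeta'|^2}\,d\theta'.\tag{2.1}$$
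The boundary length satisfies $L'=-2\pi$. Brendle [Bre02] proved that, for every smooth flat initial metric, the length-preserving flow $\partial_tg=-2(k-\bar k)g$ has a unique smooth solution for all positive times. After rescaling, this says that a solution of (2.1) exists until $L$ vanishes. We always shift time so that $L=2\pi|t|$, $t<0$.

A *convex solution* is a solution on the disk with $k>0$. This condition is preserved by the proof of Lemma 2.1. For a convex solution, $w$ decreases in $t$, and the holomorphic map $F$ with $|F'|=e^w$ is univalent onto a convex domain $\Omega$ [Dur83, §2.5]. The measure $\mu=k\,ds=(1+\Lambda w)\,d\theta$ has mass $2\pi$, and
$$w(z)=w(0)-\frac1\pi\int\log|z-\zeta|\,d\mu(\zeta).\tag{2.2}$$
Let $b=b(t)$ be the minimal width of $\Omega$. The Schwarz–Pick lemma bounds the conformal radius:
$$(1-|z|^2)e^{w(z)}\le 2b/\pi.\tag{2.3}$$
By Blaschke's inequality, $\Omega$ contains a disk of radius $b/3$.

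### 2.2. The energy

The functional
$$\mathcal E(t)=\frac1{4\pi}\int w\Lambda w\,d\theta+\frac1{2\pi}\int w\,d\theta-\log|t|$$
is invariant under scaling and Möbius maps, and it is nonnegative by the Lebedev–Milin inequality (see [OPS88]). By (2.1),
$$\mathcal E'=-\frac1{2\pi}\int\Big(k-\frac1{|t|}\Big)^2ds.\tag{2.4}$$

**Lemma 2.2 (Energy bound).** *If a convex solution has $b(t_*)\ge\delta|t_*|$, then $\mathcal E(t_*/2)\le C(\delta)$.*

*Proof.* Scale so that $t_*=-1$. Normalize $F$ at this time so that $F(0)=0$ and $B_{\delta/3}(0)\subset\Omega\subset B_\pi(0)$. Put $h=zF'/F$, so that $h(0)=1$.

On $\partial\mathbb D$, $\arg h$ is the angle between the outer normal and the position vector. Hence $|\arg h|\le\beta(\delta)<\pi/2$. If $p\beta<\pi/2$, the mean value property of $\operatorname{Re}h^p$ gives
$$\int|h|^p\,d\theta\le 2\pi/\cos(p\beta).\tag{2.5}$$
Taking $p>1$, we obtain $\int\rho\log\rho\le C(\delta)$ at $t=-1$.

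Next, $\frac d{dt}\int\rho\log\rho=-2\pi-\int w-\int w\Lambda w$. On $[-1,-\frac12]$ Jensen's inequality gives $\int w\le0$, so
$$4\pi\mathcal E\le C-\frac d{dt}\int\rho\log\rho.$$
Integrate over $[-1,-\frac12]$, and use $\rho\log\rho\ge-1$ and (2.4). ∎

### 2.3. Strip coordinates

A conformal map $\Sigma\to\mathbb D$ will be called a system of *strip coordinates*. Up to translation in $x$, it is determined by its two *ends*, the images of $x=\pm\infty$. Write $g=e^{2u}|d\xi|^2$, and let $u_\pm,k_\pm$ denote values on $y=\pm\pi/2$. On $\partial\Sigma$ the flow reads $\partial_te^u=-\partial_\nu u=-ke^u$. Define
$$W=\frac1\pi\int_{-\pi/2}^{\pi/2}u\,dy,\qquad P=e^{u_+}+e^{u_-},\qquad m=k_+e^{u_+}+k_-e^{u_-},$$
$$L_+(x)=\int_x^\infty P,\qquad L_-(x)=\int_{-\infty}^xP,\qquad \ell=\min(L_+,L_-).$$

Substituting $z=\tanh(\xi/2)$ in (2.2) gives $u=\text{const}-\frac1\pi\int\log|2\sinh\frac{\xi-\xi'}2|\,d\mu(\xi')$. Therefore
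$$W=\text{const}-\frac1{2\pi}\int|x-x'|\,m(x')\,dx',\qquad u-W=-\frac1\pi\int\log\big|1-e^{-|x-x'|+i(y-y')}\big|\,d\mu(\xi'),\tag{2.6}$$
since the last kernel has zero mean in $y$.

By the first formula, the arc of length $L_\pm(x)$ has total curvature $\pi(1\pm W_x(x))$. Thus
$$\pi W_{xx}=-m\le0,\qquad |W_x|\le1,\qquad \partial_tL_\pm=-\pi(1\pm W_x).\tag{2.7}$$
The second formula gives
$$e^u\ge\tfrac14e^W,\qquad u_++u_-\ge2W,\qquad P\ge2e^W,\qquad \tfrac12e^{W}\le e^{u}\le e^{W}\ \text{ on }\{y=0\}.\tag{2.8}$$
The conformal radius at a point of $\{y=0\}$ is $2e^u$. So (2.3) implies $e^W\le b$.

Finally, (2.6) shows that
$$\max_y(u-W)\le-\frac1\pi\int\log(1-e^{-|x-x'|})\,m(x')\,dx'.$$
The right side is nonnegative and has integral at most $2\pi^2/3<7$ over $\mathbb R$. Call $x$ *good* if the right side is at most $7$ there. Every unit interval contains a good point, and the vertical segment at a good point has $g$-length at most $Ce^{W(x)}$.

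## 3. A comparison principle and the cigar

In this section we prove a local, strict form of $L^1$ contraction and construct the model for the tips.

### 3.1. Comparison

The usual $L^1$ contraction for fractional diffusion can be found in [PQRV12]. We keep the remainder in the underlying convexity inequality of Córdoba and Córdoba [CC04]. Fix a smooth function $\chi_0:\mathbb R\to[0,1]$ with $\chi_0=0$ on $(-\infty,-1]$ and $\chi_0=1$ on $[0,\infty)$. Write $f^\pm=\max(\pm f,0)$.

**Lemma 3.1 (Strict contraction).** *Let $u,\tilde u\le0$ be solutions in strip coordinates. Assume that both metrics are smooth on the closed disk, except possibly at the left end, and that $u,\tilde u$ are the Poisson integrals of their boundary values. Put $v=u-\tilde u$, $f=e^u-e^{\tilde u}$ and $\chi=\chi_0(x-x_0)$. Then, for almost every $t$,*
$$\frac d{dt}\int_{\partial\Sigma}\chi f^+\le C\int_{\partial\Sigma}v^+e^{-|x-x_0|}-\frac1{4\pi}\iint_{\partial\Sigma\times\partial\Sigma}e^{-|x-x'|}\chi(x)f^+(\xi)f^-(\xi').$$
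*If both solutions are smooth on the closed disk, then $\int_{\partial\Sigma}|f|$ is nonincreasing.*

*Proof.* Use the coordinate $z=\tanh\frac{\xi-x_0}2$. Then $\partial_t(\rho-\tilde\rho)=-\Lambda v$, and the left side equals $-\int\chi1_{\{v>0\}}\Lambda v\,d\theta$.

Let $j$ be smooth and convex, with $j=0$ on $(-\infty,0]$ and $j'\le1$. Writing $v'=v(\zeta')$, we have
$$j'(v)\Lambda v-\Lambda j(v)=\int\frac{j(v')-j(v)-j'(v)(v'-v)}{\pi|\zeta-\zeta'|^2}\,d\theta'\ge j'(v)\int\frac{v^-(\zeta')}{\pi|\zeta-\zeta'|^2}\,d\theta'.$$
Integrate against $\chi$, move $\Lambda$ onto $\chi$, and let $j'\uparrow1_{(0,\infty)}$.

The function $\Lambda\chi$ is bounded and $d\theta=dx/\cosh(x-x_0)$. This gives the first term. For the second, use $1_{\{v>0\}}\ge f^+$, $v^-\ge f^-$ and
$$\frac{d\theta\,d\theta'}{|\zeta-\zeta'|^2}=\frac{dx\,dx'}{4|\sinh\frac{\xi-\xi'}2|^2}\ge\tfrac14e^{-|x-x'|}dx\,dx'.$$
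For the last assertion, take $\chi\equiv1$ and then exchange $u$ and $\tilde u$. ∎

### 3.2. The cigar

Consider the Jordan domain bounded by two Archimedean spirals,
$$G=\{re^{i\vartheta}:0<r<1,\ |\vartheta|<\tfrac\pi2(1-r)\}.$$
Let $Z:\Sigma\to G$ be conformal, with $Z(-\infty)=1$ and $Z(+\infty)=0$. It commutes with complex conjugation.

Near $0$, the boundary $\partial G$ is the regular analytic curve $s\mapsto ise^{-i\pi s/2}$. By reflection, $Z$ is holomorphic in $e^{-\xi}$ near $e^{-\xi}=0$, with nonzero derivative. Translate $\xi$ so that $e^\xi Z\to1$ as $x\to+\infty$, and set
$$U=\log|Z|,\qquad \Phi(x)=|Z(x\pm i\pi/2)|,\qquad u_c(\xi,t)=U(\xi+\tfrac\pi2t).$$

**Lemma 3.2.** *The metrics $e^{2u_c}|d\xi|^2$ solve (1.1) for all $t\in\mathbb R$. They are smooth at the right end, complete, and have $k\geq0$. Moreover, $\Phi-1_{\{x<0\}}$ is integrable with integral zero.*

*Proof.* Smoothness at the right end follows from the expansion of $Z$. Completeness follows from $Z(-\infty)=1$.

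On $y=\pm\pi/2$ we have $\arg Z=\mp\frac\pi2(1-\Phi)$. The Cauchy–Riemann equations give $\partial_\nu U=-\frac\pi2\Phi'\ge0$, which is the flow equation for $u_c$. They also show that the vertical average $\bar U$ satisfies $\bar U'=\Phi-1$. The last assertion follows because $\bar U(-\infty)=0$ and $\bar U+x\to0$ as $x\to+\infty$. ∎

Since $U$ is bounded near the left end and $U+x$ is bounded near the right end, $U$ is the Poisson integral of its boundary values. So Lemma 3.1 applies to $u_c$.

## 4. Estimates for necks

In this section we show that a convex solution changes very little far from its tips.

### 4.1. Slopes and adapted coordinates

Let $d(x)$ be the distance in $\Omega$ between the boundary points $x\pm i\pi/2$. A convex arc of total curvature $\pi(1-\delta)$, where $0\le\delta\le1$, has chord at least $\sin(\pi\delta/2)$ times its length. Hence
$$L_\pm(x)\sin\big(\tfrac\pi2|W_x(x)|\big)\le d(x)\qquad\text{if }\pm W_x(x)\le0.\tag{4.1}$$

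**Lemma 4.1 (Slope estimate).** *If $\pm W_x(x)\le0$, then $|W_x(x)|\,L_\pm(x\pm1)\le Ce^{W(x)}$.*

*Proof.* For the upper sign, apply (4.1) at a good point $x'\in[x,x+1]$. By concavity, $|W_x(x')|\ge|W_x(x)|$ and $W(x')\le W(x)$. The other sign is symmetric. ∎

**Lemma 4.2 (Adapted coordinates).** *At any fixed time there are strip coordinates in which $\int_x^{x+1}P\le C_0b$ for every $x$. In these coordinates, if $L\ge8C_0b$ and $\ell(x)\ge L/4$, then $e^{W(x)}\ge c_0b$.*

*Proof.* Place $\Omega$ in a horizontal strip of width $b$, and take its leftmost and rightmost points as the ends. Each line of $\partial\Sigma$ becomes the graph of a concave or convex function with oscillation at most $b$. So any subarc of it has length at most its chord plus $2b$.

Choose good points $x_1\in[x-1,x]$ and $x_2\in[x+1,x+2]$. On either line, the points over $x_1$ and $x_2$ are joined through the two vertical segments and the real axis. This path has length at most $Cb$, by (2.8) and $e^W\le b$. The first claim follows.

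For the second, choose a good $x'\in[x,x+1]$. Then $\ell(x')\ge L/8$ and $d:=d(x')\le Ce^{W(x)}$. Let $p,q$ be the two boundary points over $x'$, with outer normals $\nu_p,\nu_q$. By (4.1),
$$|\nu_p+\nu_q|=2\sin(\tfrac\pi2|W_x(x')|)\le16d/L.$$
For $z,z'\in\Omega$, convexity and $\operatorname{diam}\Omega\le L/2$ give
$$\langle z-z',\nu_p\rangle\le\langle p-q,\nu_p\rangle+\langle q-z',\nu_p+\nu_q\rangle\le9d.$$
Hence $b\le9d$. ∎

### 4.2. Persistence

Suppose that
$$\int_x^{x+1}P(x',t_0)\,dx'\le2\quad\text{for all }x.\tag{H}$$
This bound persists for $t\ge t_0$. It implies $e^W\le e$ and $|L_\pm(x)-L_\pm(x')|\le2|x-x'|+2$. By Lemma 4.1 and $|W_x|\le1$, the estimate
$$|W_x|\le A\,\ell^{-\gamma}\tag{$S_\gamma$}$$
then holds for $t\geq t_0$, with $\gamma=1$ and a universal $A$.

**Proposition 4.3 (Persistence of necks).** *Assume (H), and assume $(S_\gamma)$ on $\mathbb R\times[t_0,t_1]$ for some $\gamma\ge1$. Then, for every $x_0$,*
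$$e^{W(x_0,t_0)}-e^{W(x_0,t_1)}\le C(A,\gamma)\,\ell(x_0,t_1)^{\frac12-\gamma}.$$

*Proof.* Constants here depend on $A$ and $\gamma$. Since $e^W\le e$, we may assume that $N=\ell(x_0,t_1)$ is large.

The function $-u_t$ is the Poisson integral of $k$. The vertical average of the Poisson kernel of $\Sigma$ is $\mathcal G(s)=\pi^{-2}\log\coth(|s|/2)$. This function is integrable and is at most $Ce^{-|s|}$ for $|s|\ge1$. By (2.8), $k_++k_-\le4e^{-W}m$, so
$$0\le-W_t(x)\le4\int\mathcal G(x-x')\,e^{-W(x')}m(x')\,dx'.\tag{4.2}$$

For $t\le t_1$ we have $\ell(x_0,t)\ge N$, hence $|W_x(x_0,t)|\le\frac12$. By (2.7), $\ell(x_0,t)\ge N+t_1-t$. Put $N_j=2^jN$, and let $J_j$ be the set of $t\in[t_0,t_1]$ with $N_j\le N+t_1-t\le2N_j$. This is an interval of length at most $N_j$.

Fix $j$, and put $r=\sqrt{N_j}$ and $\eta=A(N_j/2)^{-\gamma}$. For $t\in J_j$ and $|x-x_0|\le3r$ we have $\ell\ge N_j/2$, so $|W_x|\le\eta$. Also $3\eta r\le1$.

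Let $\bar W(t)$ be the average of $W$ over $[x_0-r,x_0+r]$, so that $|\bar W-W(x_0)|\le\eta r$. Average (4.2) over this interval and split the $x'$ integral in two.

- On $|x'-x_0|\le3r$, the averaged kernel is at most $C/r$, the mass of $m$ is at most $2\pi\eta$, and $-W(x')\le1-W(x_0)$.
- On $|x'-x_0|>3r$, the averaged kernel is at most $Ce^{r-|x'-x_0|}$, the mass of $m$ is at most $2\pi$, and $-W(x')\le1-W(x_0)+|x'-x_0|-3r$.

Hence $-\bar W'\le Ce^{-W(x_0,t_1)}(\eta/r+e^{-2r})$ on $J_j$. The decrease of $W(x_0,\cdot)$ over $J_j$ is therefore at most
$$2\eta r+Ce^{-W(x_0,t_1)}N_j(\eta/r+e^{-2r})\le Ce^{-W(x_0,t_1)}N_j^{\frac12-\gamma}.$$

Sum over $j$. The same argument applies with any $\tau\in[t_0,t_1]$ in place of $t_1$, so
$$e^{W(x_0,\tau)}\big(W(x_0,t_0)-W(x_0,\tau)\big)\le CN^{\frac12-\gamma}.$$
Let $\delta=W(x_0,t_0)-W(x_0,t_1)$, and choose $\tau$ at which the difference on the left equals $\min(\delta,1)$. Then $e^{W(x_0,t_0)}\min(\delta,1)\le CN^{\frac12-\gamma}$. Since $1-e^{-\delta}\le\min(\delta,1)$, the claim follows. ∎

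By scaling, if the bound in (H) is $2a$ instead of $2$, then
$$|W_x|\le Ca/\ell,\qquad e^{W(x_0,t_0)}-e^{W(x_0,t_1)}\le Ca\big(\ell(x_0,t_1)/a\big)^{-1/2}.\tag{4.3}$$

## 5. Construction of the stadium

In this section we take a limit of old solutions whose initial domains exhaust a strip.

**Proposition 5.1 (Existence).** *There is an ancient convex solution that is not the shrinking round disk.*

*Proof.* For $\frac34\le\alpha<1$, let $F_\alpha=\log\frac{1+\alpha z}{1-\alpha z}$. The function $1+zF_\alpha''/F_\alpha'=\frac{1+\alpha^2z^2}{1-\alpha^2z^2}$ has positive real part. So $|F_\alpha'|^2|dz|^2$ generates a convex solution on some interval $[t_\alpha,0)$. The initial length tends to infinity as $\alpha\to1$, so $t_\alpha\to-\infty$.

In the coordinates $z=\tanh(\xi/2)$, the initial data satisfy
$$e^u=\alpha\frac{|1-z^2|}{|1-\alpha^2z^2|}\le1\ \text{ on }\partial\Sigma,\qquad e^{u(0)}=\alpha.$$
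Hence $u\le0$ at all times, and (H) holds. The symmetry $z\mapsto-z$ is preserved, so $\ell(0,t)=\pi|t|$. Proposition 4.3 and (2.8) give $e^{W(0,t)}\ge\alpha-C|t|^{-1/2}$. Since $e^{w(0,t)}=2e^{u(0,t)}$, there is a universal $T_0$ such that
$$\tfrac12\le e^{w(0,t)}\le2\qquad\text{for }t_\alpha\le t\le-T_0.$$

By (2.3), $b\ge\pi/4$ at these times. Lemma 2.2 therefore bounds $\mathcal E$ on each compact subinterval of $(-\infty,-T_0]$, uniformly as $\alpha\to1$. By Lemma A.1, a subsequence converges smoothly to an ancient solution with $L=2\pi|t|$ and $u\le0$. It is convex by Lemma 2.1, and it extends up to $t=0$.

Its conformal radius $2e^u\cos y$ never exceeds $2$, so it is not the shrinking round disk. ∎

## 6. Uniqueness of the backward limit

In this section we show that an ancient convex solution is round or emerges from a strip.

**Proposition 6.1 (Dichotomy).** *An ancient convex solution is the shrinking round disk or has $\sup_tb(t)<\infty$.*

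*Proof.* Suppose that $b$ is unbounded.

*Step 1. There are $t_j\to-\infty$ with $b(t_j)\ge c|t_j|$.*

Let $K$ be a large universal constant. Take $t_0$ with $b_0=b(t_0)$ large. Then $|t_0|\ge b_0/\pi$ is also large. If $|t_0|\le Kb_0$, then $t_0$ is itself a suitable time.

Otherwise, put $t_1=-Kb_0$ and use the coordinates of Lemma 4.2 at time $t_0$. Choose $x_0$ with $L_\pm(x_0,t_1)=\pi Kb_0$. By (4.3), $|W_x(x_0,t)|\le\frac12$ on $[t_0,t_1]$. So (2.7) gives
$$\ell(x_0,t_0)\ge\pi|t_1|+\tfrac\pi2(t_1-t_0)\ge L(t_0)/4.$$
Lemma 4.2 now yields $e^{W(x_0,t_0)}\ge c_0b_0$. By (4.3),
$$b(t_1)\ge e^{W(x_0,t_1)}\ge(c_0-CK^{-1/2})\,b_0\ge\frac{c_0}{2K}|t_1|.$$
Letting $b_0\to\infty$ proves the claim.

*Step 2. The solution is round.*

By Step 1 and Lemma 2.2, $\mathcal E$ is bounded. By (2.4), there are $\tau_j\to-\infty$ such that the boundary curves at these times, rescaled to length $2\pi$, satisfy $\int(k-1)^2ds\to0$. After rigid motions, these curves converge in $C^1$ to the unit circle.

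Normalize the conformal maps by $F_j(0)=0$, and put $h_j=zF_j'/F_j$. On $\partial\mathbb D$ we have $|F_j|\to1$ and $\arg h_j\to0$ uniformly. By M. Riesz's theorem on conjugate functions, $w_j=\log|h_j|+\log|F_j|\to0$ in $L^4$. By (2.5), $\rho_j$ is bounded in $L^2$. Thus
$$\int w_j\Lambda w_j=\int w_jk_j\rho_j-\int w_j\to0,$$
because $\int k_j^2\rho_j$ is bounded. So $\mathcal E(\tau_j)\to0$.

Since $\mathcal E$ is nonnegative and nonincreasing, it vanishes identically. Then (2.4) gives $k\equiv1/|t|$, and the solution is the shrinking round disk. ∎

**Proposition 6.2 (Strip limit).** *If an ancient convex solution has bounded width, then after scaling there are strip coordinates in which $u\uparrow0$ as $t\to-\infty$.*

*Proof.* By (2.3), $w$ increases to a finite harmonic function $w_\infty$. It is given by (2.2) with any weak limit $\mu_\infty$ of $\mu_t$. That formula determines $\mu_\infty$, so $\mu_t\rightharpoonup\mu_\infty$.

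Suppose $\mu_\infty(\{\zeta_0\})<\pi$. Then there are a closed arc $J$ centered at $\zeta_0$ and a number $\beta<1$ such that $\mu_t(J)\le\beta\pi$ for all very negative $t$. On the open middle half $J'$ of $J$, (2.2) and Jensen's inequality give
$$\rho(\zeta,t)\le\frac{C'}{\mu_t(J)}\int_J|\zeta-\zeta'|^{-\beta}\,d\mu_t(\zeta'),$$
with $C'$ independent of $t$. So the length of $J'$ stays bounded as $t\to-\infty$. Its time derivative is $-\mu_t(J')$, and hence $\mu_\infty(J')\le\liminf\mu_t(J')=0$.

Thus $\mu_\infty$ consists of atoms of mass at least $\pi$. A single atom of mass $2\pi$ would give $e^{w_\infty}=\text{const}\cdot|z-\zeta_0|^{-2}$, contradicting (2.3). So there are two atoms $\zeta_1,\zeta_2$ of mass $\pi$, and
$$e^{w_\infty}=\frac{\text{const}}{|z-\zeta_1||z-\zeta_2|}.$$
In strip coordinates with ends $\zeta_1,\zeta_2$, the limit metric is a constant multiple of $|d\xi|^2$. ∎

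## 7. Uniqueness of the stadium

In this section we consider any ancient convex solution with $u\uparrow0$ as $t\to-\infty$. Then $P\le2$ and $W\uparrow0$. Constants may depend on the solution. Put $X=\frac\pi2|t|$.

### 7.1. Sharp asymptotics

**Lemma 7.1 (Decay).** *For every $p>0$, we have $(2-P)+(1-e^W)+|W_x|\le C_p\,\ell^{-p}$.*

*Proof.* We know $(S_1)$. Assume $(S_\gamma)$. Letting $t_0\to-\infty$ in Proposition 4.3 gives $1-e^W\le C\ell^{\frac12-\gamma}$. Hence $|W|\le C\ell^{\frac12-\gamma}$ wherever $\ell$ is large.

Put $r=\ell(x)/4$, so that $\ell(x\pm r)\ge\ell(x)/2$. Since $W$ is concave and nonpositive, for large $\ell(x)$ we get
$$|W_x(x)|\le r^{-1}\max_\pm|W(x\pm r)|\le C\ell(x)^{-\frac12-\gamma}.$$
This proves $(S_{\gamma+1/2})$. Iterate, and use $2-P\le2(1-e^W)$. ∎

**Lemma 7.2 (Location of the tips).** *After a translation in $x$, we have $L_\pm(0,t)-2X\to0$ as $t\to-\infty$. Moreover, for all very negative $t$ and all $R\ge1$,*
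$$\int_{|x|\le X-R}(2-P)+\int_{|x|\ge X+R}P\le\frac CR.$$

*Proof.* Since $P\ge2e^W$ and $W\uparrow0$, we have $\ell(0,t)\to\infty$. By Lemma 7.1 and (2.7), $\ell(0,t)\ge|t|$ for very negative $t$. So $\partial_t(L_+-L_-)(0,t)=-2\pi W_x(0,t)$ is integrable near $-\infty$, and $(L_+-L_-)(0,t)$ has a limit.

Moving the origin to $x_0$ changes this limit by $-4x_0$, so we can make it zero. Since $L_++L_-=4X$, the first claim follows.

For $|x|\le X-1$ we now have $\ell(x)\ge2(X-|x|)-1\ge X-|x|$. Lemma 7.1 with $p=2$ bounds the first integral. It also gives
$$L_+(X)=L_+(0)-2X+\int_0^X(2-P)\le C,$$
and $W(X-R_0)\ge-1$ for a fixed $R_0$.

Since $2\int_X^\infty e^W\le C$, there is $x_1\in[X,X+C]$ with $W(x_1)\le-2$. By concavity, $W_x\le-\delta$ on $[x_1,\infty)$, with $\delta>0$ independent of $t$. Lemma 4.1 then gives $L_+(x+1)\le Ce^{-\delta(x-x_1)}$ for $x\ge x_1$. The left tip is treated in the same way. ∎

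**Proposition 7.3 (Sharp asymptotics).** *With the normalization of Lemma 7.2, (1.3) holds.*

*Proof.* By symmetry it suffices to consider $x\ge0$. Put $f=e^u-e^{u_c}$, $\chi=\chi_0(x)$ and $D=\int\chi f^+$. Lemmas 3.2, 7.1 and 7.2 show that, as $t\to-\infty$:

- $D$ is bounded;
- $\int\chi f\to0$;
- for each $\epsilon>0$ there is $R$ with $\int_{|x-X|>R}\chi|f|\le\epsilon$ for all very negative $t$.

Apply Lemma 3.1 with $\tilde u=u_c$ and $x_0=0$. Since $u\le0$, we have $v^+\le-\log\Phi(x-X)$. This tends to zero pointwise and is at most $C(1+|x|)$. So the first term in Lemma 3.1 tends to zero.

Suppose $t$ is very negative and $D(t)\ge4\epsilon$. Then $f^+$ and $f^-$ both have mass at least $2\epsilon$ on $\{|x-X|\le R\}$. Therefore
$$D'\le o(1)-\epsilon^2e^{-2R}/\pi\le-\epsilon^2e^{-2R}/4.$$
It follows that $D\ge4\epsilon$ at all earlier times, and that $D$ is unbounded. This is a contradiction. Hence $D\to0$, and so $\int\chi|f|\to0$. ∎

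### 7.2. Uniqueness

**Proposition 7.4 (Uniqueness).** *Modulo time translation, scaling and Möbius maps, there is only one ancient convex solution of bounded width. With the normalization above, it is even in $x$ and in $y$.*

*Proof.* Normalize two such solutions $u,\tilde u$ by Proposition 6.2 and Lemma 7.2. By Proposition 7.3, $\int_{\partial\Sigma}|e^u-e^{\tilde u}|\to0$ as $t\to-\infty$. By Lemma 3.1 this integral is nonincreasing, so it vanishes identically. Thus $u=\tilde u$ on $\partial\Sigma$, and hence in $\Sigma$.

The reflections $x\mapsto-x$ and $y\mapsto-y$ preserve the normalization, so they preserve $u$. ∎

This completes the proof of Theorem 1.1.

## 8. Uniqueness of the cigar

In this section we prove Theorem 1.2. Identify the half-plane with $\overline{\mathbb D}\setminus\{-1\}$.

Each $g(t)$ is complete, flat and simply connected with convex boundary. It therefore develops isometrically onto an unbounded convex domain, and $\omega=\int k\,ds\le\pi$. By the Herglotz representation of $1+zF''/F'$, formula (2.2) holds with an additional atom of mass $2\pi-\omega$ at $-1$. In particular, $w$ is the Poisson integral of its boundary values, and it is nonincreasing in $t$.

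We always place the left end of the strip at $-1$. The atom then adds a linear function to $W$ and contributes nothing to $u-W$. Thus the estimates of Section 2.3, Lemma 4.1 and Proposition 4.3 hold with $L_-=\infty$, $\ell=L_+$ and $W_x\le0$. Here (4.2) is understood after integration in time. Moreover, Proposition 4.3 at $x_0$ now needs (H) only on $[x_0,\infty)$, since $|W_x|\le|W_x(x_0)|$ to the left of $x_0$.

Fix $t_1<T$.

**Lemma 8.1 (Total curvature).** *The number $\omega$ is independent of $t$, and it equals $0$ or $\pi$.*

*Proof.* In upper half-plane coordinates,
$$w(z)-w(z')=-\frac1\pi\int_{\mathbb R}\log\frac{|z-\sigma|}{|z'-\sigma|}\,d\mu(\sigma).\tag{8.1}$$
Hence $Re^{w(iR)}$ is nondecreasing in $R$, and $w(iR)/\log R\to-\omega/\pi$ as $R\to\infty$. Also $\rho(\sigma)\ge e^{w(iR)}/(2+|\sigma|/R)$.

Let $t_0=t_1-\tau$, and write $\rho_j=\rho(\cdot,t_j)$. Then $(\rho_0-\rho_1)\,d\sigma=\int_{t_0}^{t_1}\mu_t\,dt$ has mass at most $\pi\tau$. The Poisson formula and $\log(\rho_0/\rho_1)\le(\rho_0-\rho_1)/\rho_1$ give
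$$0\le w(iR,t_0)-w(iR,t_1)\le\frac{C\tau}{Re^{w(iR,t_1)}}.\tag{8.2}$$
Letting $R\to\infty$ shows that $\omega$ is constant.

Suppose $0<\omega<\pi$. For large $R$, take $\tau=Re^{w(iR,t_1)}$. For $|\sigma|\le R$, (8.1), (8.2) and Jensen's inequality give
$$\rho_0(\sigma)\le Ce^{w(iR,t_1)}\int\Big(1+\frac{2R}{|\sigma-\sigma'|}\Big)^{\omega/\pi}\frac{d\mu_{t_0}(\sigma')}\omega.$$
Since $\omega<\pi$, it follows that $\int_{-R}^R\log(2R/|\sigma|)\,\rho_0\,d\sigma\le C(\omega)\tau$.

Now integrate (8.1) in time, as in [BSV16], and use the monotonicity of $w$:
$$\tau\big(w(i,t_1)-w(iR,t_0)\big)\le\frac1\pi\int\log\frac{|iR-\sigma|}{|i-\sigma|}\,(\rho_0-\rho_1)\,d\sigma\le C(\omega)\tau.$$
By (8.2), $w(iR,t_1)$ stays bounded below as $R\to\infty$. This contradicts $\omega>0$. ∎

If $\omega=0$, the solution is the static half-plane. From now on $\omega=\pi$, so that $W_x\to0$ as $x\to-\infty$.

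**Lemma 8.2 (Strip limit).** *After scaling, there are strip coordinates in which $u\uparrow0$ as $t\to-\infty$.*

*Proof.* Given $t_0<t_1$, choose the right end so that each line of $\partial\Sigma$ has total curvature $\pi/2$ at time $t_0$. Every subarc of either line then has length at most $\sqrt2$ times its chord. The argument of Lemma 4.2 and $W_x\le0$ give
$$\int_{x'}^{x'+1}P(\cdot,t_0)\le C_1e^{W(x,t_0)}\qquad\text{for }x'\ge x.$$
By (4.3), there is a universal $K>2C_1$ such that $L_+(x,t_1)\ge Ke^{W(x,t_0)}$ implies
$$e^{W(x,t_1)}\ge\tfrac12e^{W(x,t_0)},\qquad |W_x(x,t)|\le\tfrac14\ \text{ for }t\in[t_0,t_1].\tag{8.3}$$

The ratio $L_+(x,t_1)e^{-W(x,t_0)}$ is less than $2C_1$ for large $x$, since $W_x\to-1$. It tends to infinity as $x\to-\infty$, since $W_x\to0$ and
$$L_+(x,t_1)\ge2\int_x^\infty e^{W(\cdot,t_0)}-\pi(t_1-t_0).$$
Translate so that the ratio equals $K$ at $x=0$, and put $\lambda=L_+(0,t_1)$.

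Let $\Omega$ be the domain at time $t_1$, and let $q\in\Omega$ correspond to $\xi=0$. By (8.3), the conformal radius at $q$ is comparable to $\lambda$, and the arc $\{x>0\}$ has total curvature at least $3\pi/4$. This arc therefore contains a fixed arc $\Gamma\subset\partial\Omega$, independent of $t_0$: the one that carries the middle half of the total curvature. Using a good point in $[0,1]$, we obtain
$$\lambda\ge|\Gamma|,\qquad \operatorname{dist}(q,\partial\Omega)\ge c\lambda,\qquad \operatorname{dist}(q,\Gamma)\le C\lambda.$$

If $\lambda$ were unbounded as $t_0\to-\infty$, then $\Omega$ would contain a sector, contradicting $\omega=\pi$. So $q$ stays in a compact subset of $\Omega$, and $W(0,t_0)$ is bounded. The coordinates are determined by $q$ and the left end. Hence they converge along a sequence $t_0\to-\infty$.

By (8.3) and (2.7), $L_+(0,t_0)\to\infty$. So (4.3) and concavity give $W_x(\cdot,t_0)\to0$ locally uniformly. By (2.6), $u(\cdot,t_0)-W(0,t_0)\to0$ locally uniformly in $\Sigma$. Since $g(t)$ is monotone, it increases to a constant multiple of $|d\xi|^2$ in the limiting coordinates. ∎

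*Proof of Theorem 1.2.* Lemma 7.1 holds with the same proof. So $\partial_t(L_+(0,t)+\pi t)=-\pi W_x(0,t)$ is integrable near $-\infty$. After a translation in $x$, we have $L_+(0,t)-2X\to0$. The proofs of Lemma 7.2 and Proposition 7.3 at the right tip then give
$$\int_{\partial\Sigma\cap\{x>0\}}|e^u-e^{u_c}|\to0.$$

For $x<0$ and very negative $t$, we have $P\ge1$ and $\ell\ge X+|x|$. By Lemmas 7.1 and 3.2, the integral over $\{x<0\}$ also tends to zero.

By (2.8), $|u_\pm|\le2|W|$. So the boundary values of $u$ and $u_c$ grow at most linearly and tend to zero as $x\to-\infty$, locally uniformly in $t$. We may therefore integrate Lemma 3.1 in time and let $x_0\to-\infty$, for both orderings of $u$ and $u_c$. This shows that $\int_{\partial\Sigma}|e^u-e^{u_c}|$ is nonincreasing. Hence $u=u_c$. ∎

## Appendix A. Derivative estimates

**Lemma A.1.** *Suppose a convex solution on $[t_1,t_2]\subset(-\infty,0)$ satisfies $|w(0,t)|\le B$ and $\mathcal E(t_1)\le B$. Then each derivative of $w$ on $\partial\mathbb D\times[t_1+2,t_2]$ is bounded in terms of $B$, $t_1$, $t_2$ and its order.*

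*Proof.* Constants depend on these quantities. By (2.2), $\rho\ge c$. The bound on $\mathcal E$ controls $\|w\|_{H^{1/2}}$. The Lebedev–Milin inequality applied to $3w$ then controls $\|\rho\|_{L^3}$.

By (2.4), $y=\int k^2\rho\,d\theta$ satisfies $\int y\,dt\le C$. So $y\le C$ at some time in $[t_1,t_1+1]$. At that time $k\rho$ is bounded in $L^{3/2}$, and (2.2) gives $\rho\le C$. This bound persists by monotonicity.

Next, $y'=-2\int k\Lambda k+\int k^3\rho$, and $\|k\|_{L^3}^3\le C\|k\|_{L^2}^2\|k\|_{H^{1/2}}$. Hence $y'\le C(1+y)y$. Gronwall's inequality bounds $y$, and therefore $\|w\|_{H^1}$, on $[t_1+1,t_2]$.

For $n\ge2$, put $Y=\int\rho\,(\partial_\theta^nw)^2$. Differentiating $\rho w_t=-1-\Lambda w$ gives
$$Y'=-2\|\partial_\theta^nw\|_{\dot H^{1/2}}^2-2\int\partial_\theta^nw\,[\partial_\theta^n,\rho]w_t+\int\rho w_t(\partial_\theta^nw)^2.$$
Let $Q=1+\|w\|_{H^{n+1/2}}$ and $\kappa=1/(n-\frac12)$. Interpolation with the $H^1$ bound and Moser's product estimates give
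$$\|w_\theta\|_\infty+\|w_t\|_\infty\le CQ^{\kappa/2},\qquad \|w\|_{H^n}+\|\rho\|_{H^n}+\|w_t\|_{H^{n-1}}\le CQ^{(n-1)\kappa}.$$
We also have the commutator estimate
$$\|[\partial_\theta^n,\rho]w_t\|_{L^2}\le C\big(\|\rho_\theta\|_\infty\|w_t\|_{H^{n-1}}+\|\rho\|_{H^n}\|w_t\|_\infty\big).$$
So the last two terms in $Y'$ are at most $CQ^{2-\kappa/2}$. Thus
$$Y'\le C-cQ^2\le C-cY^{1+\frac1{2n-2}},$$
which bounds $Y$ on $[t_1+2,t_2]$. Time derivatives are then controlled by the equation. ∎
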